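\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof of the degree bound for arithmetic Kleinian reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

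\begin{document}

\begin{abstract}
Belolipetsky and Linowitz proved that the totally real field of definition of an arithmetic reflection group in hyperbolic $3$-space has degree at most $9$. We give a simpler proof, which treats all larger degrees at once and needs no computer. Its main point is that the reduced norms arising from a reflection group lie in the totally real field, where elementary estimates suffice to count them. The same argument lowers the degree bound to $8$ and bounds the root discriminant by $94$ in the cocompact range of degrees $\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{hyperbolic reflection group} is a discrete group generated by the reflections in the faces of a polyhedron in hyperbolic space. By the work of Agol, Belolipetsky, Storm and Whyte \cite{ABSW} and of Nikulin \cite{Nik07}, the arithmetic ones fall into finitely many commensurability classes; Fisher and Hurtado \cite{FH} later found another proof. To classify these groups, one needs good bounds for the degree $n_k$ of the totally real field $k$ over which they are defined.

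In dimension $3$, finiteness is due to Agol \cite{Agol}. Building on \cite{LMR}, he used a spectral gap to bound the covolume of a maximal arithmetic lattice containing a reflection group. Belolipetsky \cite{Bel} deduced that $n_k\le35$, and Belolipetsky and Linowitz \cite{BL} reached $n_k\le 9$. To our knowledge theirs is the best published bound, and their proof is the only one.

The difficulty in \cite{BL} is that the covolume of a maximal lattice involves the units and the class group of a quadratic extension $K$ of $k$. These are controlled by an estimate of Chinburg and Friedman \cite{CF}, which rests on Brauer--Siegel and regulator bounds, by Hilbert class fields, and by a theorem of Armitage and Fr\"ohlich. The proof also uses the eigenvalue bound of Luo, Rudnick and Sarnak. It ends with a computer iteration of discriminant bounds with local corrections, in each of nine degrees.

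We keep Agol's strategy and three general tools: the bound $\lambda_1\ge3/4$, the covolume formula for norm one groups, and Odlyzko's discriminant bound. None of the ingredients in the previous paragraph is needed, and neither is the theory of maximal arithmetic groups. In place of a maximal lattice we use the group generated by the reflection group and the norm one group of its own order. The index of the norm one group is then governed by a group of square classes of $k$, rather than of $K$. Since the discriminant of $k$ is at most the square root of that of $K$, even Minkowski's class number bound becomes strong enough. We also replace the conformal volume argument of \cite{Agol} by a direct one, using test functions of the kind introduced by Weinberger \cite{Wei}. Applying discriminant bounds to an unramified extension is a familiar device, and it is used in \cite{BL} as well.

Section~\ref{sec:prelim} states the results that we quote, and Section~\ref{sec:main} proves the theorem of \cite{BL}. Section~\ref{sec:disc} gives two improvements which follow from the same inequalities.

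\section{Preliminaries}\label{sec:prelim}

For a number field $F$, write $\cO_F$, $n_F$, $d_F$, $h_F$ for its ring of integers, degree, absolute discriminant and class number, and put $\delta_F=d_F^{1/n_F}$. We write $\Vol(\Delta)$ for the volume of $\HH^3/\Delta$.

Let $\Gamma<\Isom(\HH^3)$ be an arithmetic reflection group. Let $\Gamma^+<\PGL(2,\C)$ be its orientation preserving subgroup and $G$ the preimage of $\Gamma^+$ in $\SL(2,\C)$. The following facts are standard \cite[\S8.3]{MR}. The traces of elements of $G$ are algebraic integers. The \emph{field of definition} is $K=\Q(\tr g^2:g\in G)\subset\C$, and it has exactly one complex place. The $K$-span $B\subset\mathrm M(2,\C)$ of the elements $g^2$ is a quaternion algebra over $K$, ramified at all real places, whose reduced norm is the determinant.

Because $\Gamma$ is generated by reflections, $K$ is a quadratic extension of a totally real field $k$, the \emph{totally real field of definition} (\cite[Lemma~7]{Vin}, \cite[Theorem~10.4.1]{MR}). Thus $k=K\cap\R$, and $K$ is stable under complex conjugation. We put
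$$n=n_k,\qquad \delta=\delta_K,$$
and assume that $n\ge2$. Then $B$ is a division algebra and $\Gamma$ is cocompact.

For an order $\cD\subset B$, let $\Lambda_\cD<\PGL(2,\C)$ be the image of its group $\cD^1$ of elements of norm one. This is a cocompact lattice. It is a congruence group, since $\cD$ contains a nonzero integer multiple of a maximal order. We use three theorems.

\smallskip
\emph{The spectral gap} (Vign\'eras \cite{Vig}, Burger--Sarnak \cite{BS}; see \cite[\S5]{Agol}). The first nonzero Laplace eigenvalue of $\HH^3/\Lambda_\cD$ satisfies
\begin{equation}\label{eq:gap}
\lambda_1(\Lambda_\cD)\ge 3/4.
\end{equation}

\emph{The covolume formula} (\cite{Bor}, \cite[\S\S11.1--11.2]{MR}). If $\cE$ is an Eichler order of level $\mathfrak N$, then
\begin{equation}\label{eq:vol}
\Vol(\Lambda_\cE)=\frac{d_K^{3/2}\zeta_K(2)}{(4\pi^2)^{2n-1}}
\prod_{\fP\text{ ramified in }B}(N\fP-1)\prod_{\fP^j\|\mathfrak N}N\fP^{\,j-1}(N\fP+1),
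\end{equation}
where $\fP$ runs over finite primes of $K$.

\smallskip
\emph{The Odlyzko--Poitou inequality} (\cite{Poi}, \cite[\S2]{Odl}, with the test function $e^{-yx^2}/\cosh(x/2)$). Let $L$ be a number field with $\theta n_L$ real embeddings, and let $\gamma$ be Euler's constant. For every $y>0$, unconditionally,
\begin{equation}\label{eq:explicit}
\log\delta_L\ge\gamma+\log4\pi+\theta-\int_0^\infty(1-e^{-yx^2})\Bigl(\frac1{\sinh x}+\frac{\theta}{2\cosh^2(x/2)}\Bigr)dx-\frac2{n_L}\sqrt{\frac\pi y}.
\end{equation}
As $1-e^{-yx^2}\le yx^2$, the integral is at most $(\frac72\zeta(3)+\frac13\pi^2)y<7.498y$. Optimizing $y$ gives the form that we need:
\begin{equation}\label{eq:odl}
\log\delta_L>3.108+\theta-8.6\,n_L^{-2/3}.
\end{equation}

\section{Main theorem}\label{sec:main}

\begin{thm}[Belolipetsky--Linowitz]\label{thm:main}
The field of definition $K$ of an arithmetic Kleinian reflection group has degree at most $18$. Equivalently, $n_k\le9$.
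\end{thm}

We first prove an upper bound for covolumes. Comparing it with \eqref{eq:vol} will show that a certain group $A_0$ of square classes of $k$ is large. Two elementary estimates will then show that $A_0$ is small.

\begin{prop}\label{prop:volume}
Let $\Delta<\Isom(\HH^3)$ be a lattice which contains a cocompact reflection group. If $\lambda_1(\Delta)\ge3/4$, then $\Vol(\Delta)<86\pi$.
\end{prop}

\begin{proof}
We begin as in \cite{Agol}. The reflections in $\Delta$ generate a normal subgroup $W$ with a compact chamber $Q$. We have $\Delta=W\rtimes\Theta$, where $\Theta$ is the stabilizer of $Q$. The group $\Theta$ is finite, so it fixes a point and may be viewed in $\mathrm O(3)$. The list of finite subgroups of $\mathrm O(3)$ shows that $\Theta$ has index at most $4$ in a finite reflection group $\Theta'$ \cite[Lemma~3.1]{Agol}.

Let $\phi$ fold $\HH^3$ onto a chamber of $\Theta'$. This map is continuous, $\Theta$-invariant, piecewise isometric and at most $|\Theta'|$-to-one. Hence the measure $\mu=|\Theta|^{-1}\phi_*(\vol|_Q)$ has total mass $V=\Vol(\Delta)$ and satisfies $\mu\le4\vol$.

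Choose $p\in\HH^3$ minimizing $\int\dist(p,x)\,d\mu(x)$. Put $r(x)=\dist(p,x)$, and let $u(x)=(u_1,u_2,u_3)$ be the unit tangent vector at $p$ pointing to $x$. The vanishing of the gradient at the minimum says that $\int u\,d\mu=0$. Moreover,
$$\sum u_i^2=1,\qquad\sum|\nabla u_i|^2=\frac{2}{\sinh^2r}.$$
The functions $u_i\circ\phi$ on $Q$ are $\Theta$-invariant, so they extend by reflection to functions on $\HH^3/\Delta$ of mean zero. They lie in the Sobolev space $H^1$, being bounded and locally Lipschitz off a finite set, with square integrable gradient. Summing their Rayleigh inequalities gives $\frac34V\le\int2\sinh^{-2}r\,d\mu$.

Now subtract $V/4$. The function $2\sinh^{-2}r-\frac14$ is positive exactly for $r<R=\log(3+\sqrt8)$, so
$$\frac V2\le\int\Bigl(\frac2{\sinh^2r}-\frac14\Bigr)d\mu\le4\int_0^R\Bigl(2-\frac{\sinh^2r}4\Bigr)4\pi\,dr=(34R-12\sqrt2)\pi<43\pi.\qedhere$$
\end{proof}

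The next lemma is the step that brings in the field $k$. It expresses, in terms of $B$, the fact that the spinor norm of a reflection is the squared length of its root.

\begin{lem}\label{lem:norm}
Every element of $\Gamma^+$ is represented by some $b\in B^\times$ such that $\det b$ is a totally positive element of $k$.
\end{lem}

\begin{proof}
The Coxeter diagram of a compact hyperbolic polyhedron is connected. So $\Gamma^+$ is generated by products of two reflections whose mirrors are not orthogonal, and it suffices to treat such a product. A lift $g\in G$ has trace $\pm2\cos\vartheta$ or $\pm2\cosh\ell$, where $\vartheta$ is the angle or $\ell$ the distance between the mirrors. This trace is real and nonzero. Take
$$b=(\tr g)\,g=g^2+1\in B.$$
Then $\det b=(\tr g)^2$ is a positive element of $K\cap\R=k$. Every other embedding of $k$ extends to a real place of $K$. There $B$ is ramified, so the reduced norm of $b$ is positive.
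\end{proof}

The determinant therefore defines a homomorphism $\nu:\Gamma^+\to K^\times/K^{\times2}$. A positive element of $k$ which is a square in $K$ is a square in $K\cap\R=k$. So we may regard $A=\nu(\Gamma^+)$ as a finite group of totally positive classes in $k^\times/k^{\times2}$.

Let $T$ be the set of primes of $k$ which are unramified in $K$ and at which some element of $A$ has odd valuation. Let $A_0\le A$ consist of the classes with even valuation at all primes in $T$. Then $|A|\le2^{|T|}|A_0|$, and the elements of $A_0$ have even valuation at every prime of $K$.

\begin{prop}\label{prop:lower}
We have $\bigl(\delta^3/18\pi^4\bigr)^n<14\,|A_0|$.
\end{prop}

\begin{proof}
Let $\cD$ be the $\cO_K$-span of the group $G\cap B$. It is a ring which contains a $K$-basis of $B$ and has integral traces, so it is an order. Put $\Lambda=\Lambda_\cD$.

An element of $\Gamma$ acts on $\mathrm M(2,\C)$ by $x\mapsto cxc^{-1}$ or $x\mapsto c\bar xc^{-1}$. This action preserves $G$ and $K$, hence also $B$ and $\cD$. Thus $\Gamma$ normalizes $\Lambda$, and $\Delta=\Gamma\Lambda$ is a group. An element of $\ker\nu$ has a representative in $B$ of determinant $1$, which lies in $G\cap B\subset\cD^1$. Hence $[\Delta:\Lambda]\le2|A|$. In particular $\Delta$ is a lattice, and $\lambda_1(\Delta)\ge\lambda_1(\Lambda)\ge3/4$ by \eqref{eq:gap}. Proposition~\ref{prop:volume} gives
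\begin{equation}\label{eq:above}
\Vol(\Lambda)<172\pi\cdot2^{|T|}|A_0|.
\end{equation}

To bound $\Vol(\Lambda)$ from below, choose a maximal order $\cM\supset\cD$. Suppose that $\fP$ lies over $T$ and is not ramified in $B$. Some $b\in B^\times$ representing an element of $\Gamma^+$ has determinant of odd valuation at $\fP$. This $b$ normalizes $\cD$. It does not normalize $\cM_\fP$, whose normalizer is $K_\fP^\times\cM_\fP^\times$. So $\cD_\fP$ lies in the intersection of the two distinct maximal orders $\cM_\fP$ and $b\cM_\fP b^{-1}$. It follows that $\cD$ lies in an Eichler order $\cE$ whose level is divisible by all these primes $\fP$.

Together with its Euler factor in $\zeta_K(2)$, each $\fP$ over $T$ now contributes to \eqref{eq:vol} a factor of at least
$$\frac{N\fP-1}{1-N\fP^{-2}}=\frac{N\fP^2}{N\fP+1}.$$
All other primes contribute at least $1$. A prime in $T$ of norm $q$, whether split or inert, thus contributes at least $q^4/(q+1)^2$. This exceeds $2$ for $q\ge3$ and equals $2\cdot\frac89$ for $q=2$. Since $k$ has at most $n$ primes of norm $2$,
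$$\Vol(\Lambda)\ge\Vol(\Lambda_\cE)\ge\frac{\delta^{3n}}{(4\pi^2)^{2n-1}}\,2^{|T|}\Bigl(\frac89\Bigr)^n=4\pi^2\,2^{|T|}\Bigl(\frac{\delta^3}{18\pi^4}\Bigr)^n.$$
Compare this with \eqref{eq:above}, and note that $43/\pi<14$.
\end{proof}

\begin{lem}\label{lem:upper}
The group $A_0$ satisfies the following bounds.
\begin{enumerate}
\item[(a)] $|A_0|\le\frac12(3.8\,\delta)^n(n!/n^n)^2$.
\item[(b)] $|A_0|\le2^n[L:K]$ for some finite extension $L/K$ which is unramified at all places, including the real ones.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $s$ be the number of finite primes of $k$ ramified in $K$. The classes in $A_0$ with even valuation at every prime of $k$ form a subgroup of index at most $2^s$. Writing $\alpha\cO_k=\fa^2$ maps this subgroup to the class group of $k$. The kernel is represented by totally positive units, which form at most $2^{n-1}$ square classes. So $|A_0|\le2^{s+n-1}h_k$.

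By Minkowski's theorem, each ideal class contains an integral ideal of norm at most $M=d_k^{1/2}\,n!/n^n$. Therefore
$$h_k\le\sum_{\fa}(M/N\fa)^2=M^2\zeta_k(2)\le(\pi^2/6)^n(n!/n^n)^2d_k.$$
A ramified prime contributes at least $4$ to the norm of the relative discriminant of $K/k$, unless it has norm $3$; for dyadic primes this holds because the ramification is wild. There are at most $n$ primes of norm $3$. Hence $\delta^{2n}\ge d_k^2\,4^s(3/4)^n$, that is, $2^sd_k\le(2\delta/\sqrt3)^n$. Now (a) follows from $2\pi^2/(3\sqrt3)<3.8$.

(b) Let $\fp$ be a dyadic prime of $k$, of local degree $n_\fp=[k_\fp:\Q_2]$. The group $k_\fp^\times/k_\fp^{\times2}$ has order $2^{n_\fp+2}$. Let $U_\fp$ be the subgroup generated by the unit class which defines the unramified quadratic extension of $k_\fp$ and, if $\fp$ ramifies in $K$, by the class which defines $Kk_\fp$. If $\fp$ ramifies, then $|U_\fp|=4$. If not, then $|U_\fp|=2$ and $A_0$ maps into the group of unit classes, which has order $2^{n_\fp+1}$. In both cases the preimage of $U_\fp$ in $A_0$ has index at most $2^{n_\fp}$. Since $\sum n_\fp=n$, the intersection $A_1$ of these preimages has index at most $2^n$.

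Put $L=K(\sqrt\alpha:\alpha\in A_1)$, so that $[L:K]=|A_1|$. This extension is unramified at the dyadic primes by the choice of $U_\fp$. It is unramified at the odd primes because the valuations are even, and at the real places by total positivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $n\ge9$, and let $m=[L:K]$ with $L$ as in Lemma~\ref{lem:upper}(b). As $n!\le(n/2)^n$ for $n\ge6$, part (a) gives $|A_0|\le\delta^n/2$. By Proposition~\ref{prop:lower}, the two parts of the lemma yield $\delta^2<18\pi^4\cdot7^{1/n}$ and $\delta^3<36\pi^4(14m)^{1/n}$. Thus
\begin{equation}\label{eq:up}
\delta<47\qquad\text{and}\qquad\delta<15.2\,(14m)^{1/(3n)}.
\end{equation}
The field $L$ has degree $2nm$ and root discriminant $\delta$, and the proportion of its embeddings which are real is $1-1/n$. By \eqref{eq:odl},
\begin{equation}\label{eq:down}
\log\delta>4.108-\frac1n-8.6\,(2nm)^{-2/3}.
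\end{equation}
If $m\ge50$, then \eqref{eq:down} gives $\delta>49$, contrary to \eqref{eq:up}. If $2\le m<50$, then \eqref{eq:down} gives $\delta>24$, while \eqref{eq:up} gives $\delta<20$. Hence $m=1$. For $n\ge10$, \eqref{eq:down} now gives $\delta>17$ and \eqref{eq:up} gives $\delta<16.6$. This contradiction shows that $n\le9$.
\end{proof}

\section{Discriminant bounds and the last degree}\label{sec:disc}

Evaluating \eqref{eq:explicit} a little more accurately removes one more degree.

\begin{thm}\label{thm:eight}
The totally real field of definition of an arithmetic Kleinian reflection group has degree at most $8$.
\end{thm}

\begin{proof}
Suppose that $n=9$. The preceding proof shows that $m=1$, so $\delta<15.2\cdot14^{1/27}<16.8$. Apply \eqref{eq:explicit} to $K$ with $\theta=8/9$ and $y=1/16$, using $1-e^{-z}\le z-z^2/2+z^3/6$. The moments
$$c_j=\int_0^\infty\Bigl(\frac{x^j}{\sinh x}+\frac{\theta x^j}{2\cosh^2(x/2)}\Bigr)dx=2\,j!\,\bigl((1-2^{-j-1})\zeta(j+1)+\theta(1-2^{1-j})\zeta(j)\bigr)$$
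satisfy $c_2<7.14$, $c_4>88.6$ and $c_6<2703$. So the integral in \eqref{eq:explicit} is at most $c_2y-c_4y^2/2+c_6y^3/6<0.384$. Then
$$\log\delta>3.108+0.888-0.384-0.788=2.824>\log16.8,$$
a contradiction.
\end{proof}

Proposition~\ref{prop:lower} and Lemma~\ref{lem:upper}(a) hold for every $n\ge2$. Since $\delta_k\le\delta_K$ and $3.8\cdot18\pi^4<6663$, they give the following bound.

\begin{cor}
If $n=n_k\ge2$, then $\delta_k^2\le\delta_K^2<6663\,\bigl(7\,(n!/n^n)^2\bigr)^{1/n}$.
\end{cor}

The table compares the resulting upper bounds for $\delta_K$ with the unconditional ones in \cite[\S4]{BL}.
$$
\begin{array}{l|ccccccc}
n_K&4&6&8&10&12&14&16\\
\hline
\text{this paper}&94&69&58&52&48&46&44\\
\text{\cite{BL}}&668&649&639&503&445&395&361
\end{array}
$$

\end{document}
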